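\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Fabry's Ratio Theorem for Row Sequences of Best Rational Approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Let $F$ be holomorphic on a closed Jordan region whose boundary has bounded rotation. We consider its best uniform rational approximants with a fixed number $m$ of poles, that is, the $m$th row of the Walsh table. We prove that their poles converge if and only if the poles converge in the $m$th row of the Pad\'e table of the power series formed with the Faber coefficients of $F$. No rate of convergence is assumed. Consequently every limit of the poles is a singularity of $F$, and the theorems of E.~Fabry and S.P.~Suetin hold for the Walsh table. The same is true for real approximation on a segment, but not on two segments.

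\section*{Keywords}
Walsh table, best rational approximation, inverse problems, Fabry's theorem, second type functions

\section*{2020 MSC.}
Primary 30E10, 41A20; Secondary 41A21, 41A27, 30B40.

\section{Introduction}

Throughout, $E\subset\C$ is a compact set of one of two kinds.
\begin{itemize}
\item[(J)] $E$ is the closure of a Jordan region whose boundary $\Gamma$ has \emph{bounded rotation}: $\Gamma$ is rectifiable and the angle of its tangent has bounded variation. All convex curves, polygons and piecewise $C^2$ curves qualify.
\item[(S)] $E=\Gamma=[-1,1]$. In this case the approximated function and its approximants are required to be real on $E$.
\end{itemize}
Let $\T$ be the unit circle and $U:=\{w\in\overline{\C}:|w|>1\}$. The map $\Phi$ takes $\overline{\C}\setminus E$ conformally onto $U$, with $\Phi(\infty)=\infty$ and $\Phi'(\infty)>0$. Its inverse $\Psi$ is continuous up to $\T$. We write $\mathcal H(E)$ for the functions holomorphic near $E$, $\PP_n$ for the polynomials of degree at most $n$, and $\RR_{n,m}$ for the fractions $P/Q$ with $P\in\PP_n$ and $0\ne Q\in\PP_m$.

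\begin{definition}
Given $F\in\mathcal H(E)$, let $r_{n,m}\in\RR_{n,m}$ be any function for which
\[
\|F-r_{n,m}\|_E=\eps_{n,m}:=\min_{r\in\RR_{n,m}}\|F-r\|_E ,
\]
where $\|\cdot\|_E$ is the uniform norm. The array $(r_{n,m})$ is the \emph{Walsh table} of $F$. For fixed $m$, the sequence $(r_{n,m})_{n\ge0}$ is its $m$th \emph{row}.
\end{definition}

The minimum is attained \cite{WalshBook}, but the minimizer need not be unique, even on a disk \cite{GT}. Our results hold for every choice. We say that the poles of a sequence of rational functions \emph{tend to} $\lambda_1,\dots,\lambda_m\in\C$ if, from some index on, each function has exactly $m$ finite poles, counted with multiplicity, and these can be numbered so that the $j$th one converges to $\lambda_j$.

The direct theory of the rows goes back to J.L.~Walsh \cite{Walsh}, who showed that poles of $F$ attract poles of $r_{n,m}$ as in the theorem of de Montessus de Ballore. E.B.~Saff \cite{Saff} and A.A.~Gonchar \cite{G74} expressed the domain of $m$-meromorphy of $F$ through the decay of $\eps_{n,m}$. See \cite{LS} for intermediate rows and \cite{Pro} for recent asymptotics of the errors.

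The inverse problem asks what can be said about $F$ if one only knows that the poles of a row converge. For the Pad\'e table such problems were posed by Gonchar \cite{G81}. The answer is Fabry's ratio theorem \cite{Fab} when $m=1$, and a theorem of Suetin \cite{Sue} for general $m$: every limit is a singular point. V.I.~Buslaev \cite{Bus} extended this to multipoint Pad\'e approximants, Pad\'e--Faber approximants and expansions in orthogonal polynomials on a segment. N.~Bosuwan, G.~L\'opez Lagomasino and Saff \cite{BLS} did so for orthogonal expansions on compact sets in the plane; see also \cite{BL}.

All these schemes are defined by interpolation or orthogonality conditions prescribed in advance. Best approximants are not, and less is known about them. R.~Grothmann and Saff \cite{GS} deduced analyticity on $E$ from the location of their zeros and poles. K.N.~Lungu \cite{Lun} and R.K.~Kovacheva \cite{Kov} studied inverse problems for real approximation on a segment, where the alternation theorem is available. To our knowledge it has been open whether a limit of the poles in a row of best complex approximants must be a singularity, even for $m=1$ on the unit disk. We answer this question for every $m$ in case (J). Case (S) needs only a few more lines and is included, without a claim of priority for its inverse part.

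For $\rho>1$ let $\Gamma_\rho:=\{|\Phi|=\rho\}$, and let $D_\rho$ be the region it bounds. The supremum of those $\rho$ for which $F$ continues to $D_\rho$ with at most $k$ poles is denoted by $\rho_k(F)$. The Faber polynomials $\Phi_k$ are defined by
\begin{equation}\label{gen}
\frac{\Psi'(w)}{\Psi(w)-z}=\sum_{k=0}^\infty\frac{\Phi_k(z)}{w^{k+1}},\qquad z\in E,\quad |w|>1 .
\end{equation}
They are uniformly bounded on $E$. In case (S) they are, for $k\ge1$, twice the Chebyshev polynomials; for case (J) see Lemma \ref{pom}. Put
\[
f(w):=F(\Psi(w))=\sum_{k=-\infty}^\infty f_kw^k,\qquad \hat f(w):=\sum_{k=0}^\infty f_kw^k .
\]
Then $F=\sum_{k\ge0}f_k\Phi_k$ on $E$, and $\hat f$ has radius of convergence $\rho_0(F)$. Since $f-\hat f$ is holomorphic in $U$, the map $\Psi$ carries the singularities of $\hat f$ to those of $F$, and poles to poles of the same order. The Pad\'e approximants of $\hat f$ are written $[n/m]_{\hat f}$.

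Optimality alone does not force a limit of poles to be singular. The shape of the set matters.

\begin{example}\label{ex}
Let $0<\gamma<\beta<1$, and approximate $F(x)=x/(x^2+\gamma^2)$ on $K=[-1,-\beta]\cup[\beta,1]$ by real functions in $\RR_{n,1}$, $n\ge1$. Let $r=P/Q$ be a best approximant in lowest terms. For one choice of sign, $Q(x)$ and $\pm Q(-x)$ have the same sign throughout $K$. Then
\[
r^*(x):=\frac{P(x)\mp P(-x)}{Q(x)\pm Q(-x)}
\]
is at each point of $K$ a convex combination of $r(x)$ and $-r(-x)$. Hence $r^*$ is an odd best approximant. It is either a polynomial or has its pole at $0$.

Suppose that it is a polynomial, and put $e:=-\gamma^2x^{-2}(F-r^*)$. This function has the same principal parts as $F$ at $\pm i\gamma$ and at most a simple pole at $0$. So $F-e\in\RR_{n,1}$, while $\|e\|_K\le(\gamma/\beta)^2\|F-r^*\|_K$, a contradiction. Thus for every $n$ there is a best approximant with its pole at $0$, where $F$ is regular.
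\end{example}

Section 2 contains the statements. The direct result, Theorem \ref{direct}, is proved in Section 3, and the inverse results, Theorems \ref{first}--\ref{equiv}, in Section 4.

\section{Main results}

From now on $F\in\mathcal H(E)$ and $m\ge1$ are fixed. We begin with a direct result. In contrast with Walsh's theorem, it does not require the attracting singularities to be poles.

\begin{thm}\label{direct}
If the poles of $[n/m]_{\hat f}$ tend to $\tau_1,\dots,\tau_m$, where $|\tau_j|>1$, then the poles of $r_{n,m}$ tend to $\Psi(\tau_1),\dots,\Psi(\tau_m)$. The same holds for any $r_n\in\RR_{n,m}$ with $\|F-r_n\|_E=O(\eps_{n,m})$.
\end{thm}

Turning to inverse results, we first state the analogue of Fabry's theorem.

\begin{thm}\label{first}
Let $\lambda\in\C\setminus E$. The pole of $r_{n,1}$ tends to $\lambda$ if and only if $f_n/f_{n+1}\to\Phi(\lambda)$. When this happens, $\lambda$ is a singularity of $F$ and $\rho_0(F)=|\Phi(\lambda)|$.
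\end{thm}

For an arbitrary row we have the following.

\begin{thm}\label{main}
Suppose that the poles of $r_{n,m}$ tend to $\lambda_1,\dots,\lambda_m\in\C$, not necessarily distinct. In case \textup{(S)}, suppose also that no $\lambda_j$ lies on $E$; in case \textup{(J)} this is automatic. Then
\begin{enumerate}
\item[$(i)$] $\rho_0(F)=\min_j|\Phi(\lambda_j)|$;
\item[$(ii)$] $\rho_{m-1}(F)=\max_j|\Phi(\lambda_j)|$;
\item[$(iii)$] each $\lambda_j$ is a singularity of $F$, and the poles of $F$ in $D_{\rho_{m-1}(F)}$ are, with multiplicities, exactly the $\lambda_j$ in that region.
\end{enumerate}
\end{thm}

The model for this statement is Suetin's theorem \cite{Sue}, which we use in the following form. \emph{Let the poles in the $m$th Pad\'e row of a power series tend to nonzero points $\tau_1,\dots,\tau_m$. Then its radius of convergence is $\min|\tau_j|$, its radius of $(m-1)$-meromorphy is $R=\max|\tau_j|$, every $\tau_j$ is a singular point, and its poles in $|w|<R$ are, with multiplicities, the $\tau_j$ in that disk.} Theorems \ref{first} and \ref{main} are reduced to it by the next result.

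\begin{thm}\label{equiv}
For $\lambda_1,\dots,\lambda_m\in\C\setminus E$, the following are equivalent:
\begin{enumerate}
\item[$(a)$] the poles of $[n/m]_{\hat f}$ tend to $\Phi(\lambda_1),\dots,\Phi(\lambda_m)$;
\item[$(b)$] the poles of $r_{n,m}$ tend to $\lambda_1,\dots,\lambda_m$.
\end{enumerate}
\end{thm}

On the unit disk $\hat f=F$, so the theorem compares the Walsh and Pad\'e tables of the same function.

The plan of the proof comes from \cite{BLS}, where the corresponding equivalence is proved for Pad\'e-orthogonal approximants. There one passes to $F\circ\Psi$ and uses the second type functions of the measure. The decisive fact is that their products with the orthogonal polynomials have a limit without zeros. We apply this idea to the extremal measures of the best approximation problem, with the numerator of $r_{n+1,m}-r_{n,m}$ in place of the orthogonal polynomial. These measures change with $n$ and are not assumed to have any asymptotics. We show that along a suitable set of indices every limit of the product still has positive real part (Lemma \ref{nozero}). Lemma \ref{rec} then passes from those indices to all $n$. It replaces the theorem of Buslaev on recurrences that is used in \cite{BLS}.

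\begin{remark}
Unlike Theorem \ref{direct}, the inverse results need exact optimality. For $F(z)=1/(4-z^2)$ on the unit disk, \eqref{coef} below gives $\eps_{n,1}\ge c\,2^{-n}$. Adding a simple fraction with tiny residue to the Taylor polynomial of degree $n-1$ produces an error $O(\eps_{n,1})$ and a pole at any chosen point outside $E$.

We do not know whether Theorem \ref{main} holds for complex approximation on an arc, or for arbitrary Jordan regions.
\end{remark}

\section{Proof of Theorem \ref{direct}}

The letter $C$ denotes constants independent of $n$, and $[g]_k$ is the coefficient of $w^k$ in the Laurent or Fourier series of $g$. Let $\mathcal A_n$ consist of the functions $p$ such that $w^{-n}p$ is holomorphic in $U$ and continuous on $\overline U$.

To each $r\in\RR_{n,m}$ without poles on $E$ we attach
\begin{equation}\label{pq}
q(w):=\prod_{\lambda}\Bigl(1-\frac{w}{\Phi(\lambda)}\Bigr),\qquad p:=q\cdot(r\circ\Psi),
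\end{equation}
where $\lambda$ runs over the finite poles of $r$ with multiplicities. Then $q\in\PP_m$, $q(0)=1$, $|q|\le2^m$ on $\T$, and $p\in\mathcal A_n$. Hence
\begin{equation}\label{coef}
|[qf]_k|\le\|qf-p\|_{\T}\le2^m\|F-r\|_E,\qquad k>n .
\end{equation}

For a polynomial $v$ put
\[
L_nv:=\bigl([vf]_n,\dots,[vf]_{n+m-1}\bigr)\in\C^m,\qquad
\sigma_n:=\min\{|L_nv|:v\in\PP_{m-1},\ \|v\|=1\},
\]
where $\|\cdot\|$ is any fixed norm on $\PP_{m-1}$. Note that $L_{n+1}(wv)=L_nv$. If $v\in\PP_m$ and $n\ge m$, then $L_nv$ is unchanged when $f$ is replaced by $\hat f$. In particular, the denominators in the linear problem defining $[n/m]_{\hat f}$ are the nonzero $q\in\PP_m$ with $L_{n+1}q=0$.

We shall regularize sequences as follows. Let $\rho>1$, and let $a_n\ge0$ be a sequence, not eventually zero, with $\rho^na_n\to0$. Set
\begin{equation}\label{reg}
\delta_n:=\sup_{j\ge0}\rho^ja_{n+j}=\max\{a_n,\rho\delta_{n+1}\},\qquad
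\Lambda:=\{n:\delta_n>\rho\delta_{n+1}\}.
\end{equation}
The numbers $\rho^n\delta_n$ are positive and decrease to $0$, so $\Lambda$ is infinite. For $n\in\Lambda$ we have $\delta_n=a_n>\rho a_{n+1}$.

\begin{lemma}\label{rec}
Let $g$ be $f$ or $\hat f$. Let $q_n\in\PP_m$ converge to a polynomial $q$ of degree $m$ whose zeros lie in $|w|>\rho$. Let $p_n\in\mathcal A_n$ satisfy $\|q_ng-p_n\|_\T=O(\delta_n)$. Then the functions
\begin{equation}\label{Wn}
W_n:=\frac{q_np_{n+1}-q_{n+1}p_n}{\delta_n\,w^{n+m+1}}
\end{equation}
are holomorphic and uniformly bounded in $U$. If no limit function of $(W_n)_{n\in\Lambda}$ vanishes at a zero of $q$, then $\sigma_n/\delta_n\to\infty$ as $n\to\infty$ through all integers.
\end{lemma}

\begin{proof}
Put $R_n:=q_ng-p_n$ and $\Delta_n:=q_np_{n+1}-q_{n+1}p_n\in\mathcal A_{n+m+1}$. On $\T$ we have $\Delta_n=q_{n+1}R_n-q_nR_{n+1}=O(\delta_n)$. The maximum principle gives the first assertion.

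We show next that $\sigma_n/\delta_n\to\infty$ along $\Lambda$. Otherwise, along a subsequence of $\Lambda$, there are $v_n\in\PP_{m-1}$ with $v_n\to v\ne0$ and $L_nv_n=O(\delta_n)$. We may also assume that $W_n\to W$. Define
\[
t_n:=\sum_{k<n}[v_ng]_kw^k,\qquad \Theta_n:=v_np_n-q_nt_n=q_n(v_ng-t_n)-v_nR_n .
\]
By the first expression, $[\Theta_n]_k=0$ for $k\ge n+m$. By the second, $[\Theta_n]_k=O(\delta_n)$ uniformly for $k<n+m$, because the only nonzero coefficients of $v_ng-t_n$ involved are the entries of $L_nv_n$. Thus $\Theta_n/(\delta_nw^{n+m+1})$ is locally bounded in $U$. Now
\[
v_n\Delta_n+(q_{n+1}-q_n)\Theta_n=q_n\bigl(v_n(p_{n+1}-p_n)-(q_{n+1}-q_n)t_n\bigr).
\]
After division by $\delta_nw^{n+m+1}$ the left side tends to $vW$, locally uniformly in $1<|w|<\infty$, since $q_{n+1}-q_n\to0$. The right side vanishes at the zeros of $q_n$. So $vW$ vanishes at the $m$ zeros of $q$, with multiplicities. This is impossible, as $W\neq0$ there and $0\ne v\in\PP_{m-1}$.

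It remains to treat $n\notin\Lambda$. For $v\in\PP_{m-1}$ write $wv=M_nv+c_n(v)q_n$ with $M_nv\in\PP_{m-1}$. Then $|c_n(v)|\le C\|v\|$. The operators $M_n$ converge to multiplication by $w$ modulo $q$, whose eigenvalues are the zeros of $q$. We can therefore choose the norm on $\PP_{m-1}$ and a number $\rho'>\rho$ so that $\|M_nv\|\ge\rho'\|v\|$ for all $v$ and all large $n$. Since $L_{n+1}q_n=O(\delta_n)$,
\[
L_nv=L_{n+1}(wv)=L_{n+1}M_nv+O(\delta_n\|v\|).
\]
Hence $\sigma_n\ge\rho'\sigma_{n+1}-C\delta_n$. For $n\notin\Lambda$ we have $\delta_n=\rho\delta_{n+1}$, and so
\[
\frac{\sigma_n}{\delta_n}\ge\frac{\rho'}{\rho}\,\frac{\sigma_{n+1}}{\delta_{n+1}}-C .
\]
Fix any $K\ge C\rho/(\rho'-\rho)$. For large $n\notin\Lambda$, the inequality $\sigma_{n+1}/\delta_{n+1}\ge K$ implies $\sigma_n/\delta_n\ge K$. It holds at all large indices in $\Lambda$. Descending from the next element of $\Lambda$, we obtain it for all large $n$.
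\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
Write $[n/m]_{\hat f}=p_n^*/q_n^*$ in lowest terms, with $q_n^*(0)=1$. For large $n$ the degree of $q_n^*$ is $m$, so $q_n^*\hat f-p_n^*=O(w^{n+m+1})$ at the origin. This gives the classical identity (see \cite{G81})
\[
q_n^*p_{n+1}^*-q_{n+1}^*p_n^*=A_nw^{n+m+1},\qquad A_n=[q_n^*\hat f]_{n+m+1}.
\]
Fix $1<\rho_1<\rho<\min\{\rho_0(F),|\tau_1|,\dots,|\tau_m|\}$. Then $\rho^nA_n\to0$. Let $\delta_n:=\sup_{j\ge0}\rho^j|A_{n+j}|$. For large $n$,
\[
\hat f-\frac{p_n^*}{q_n^*}=\sum_{k\ge n}\frac{A_kw^{k+m+1}}{q_k^*q_{k+1}^*},\qquad |w|\le\rho_1,
\]
because the series converges uniformly and the two sides have the same Taylor coefficients. The sum is $O(\delta_n)$ on $\T$ and $O(\delta_n\rho_1^n)$ on $|w|=\rho_1$. Its $k$th Taylor coefficient is therefore zero for $k\le n$ and $O(\delta_n\rho_1^{n-k})$ for $k>n$.

Apply the Faber transform $\sum c_kw^k\mapsto\sum c_k\Phi_k$, as in \cite{Ell}. It takes $\hat f$ to $F$ and preserves the degree of polynomials. By \eqref{gen} and its derivatives, it takes $(\tau-w)^{-j}$, for $|\tau|>1$, to a proper fraction with a single pole, of order $j$, at $\Psi(\tau)$. So the image of $p_n^*/q_n^*$ lies in $\RR_{n,m}$, and is real in case (S). Since the $\Phi_k$ are bounded on $E$,
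\begin{equation}\label{upper}
\eps_{n,m}\le C\delta_n .
\end{equation}

If $A_n=0$ for all large $n$, then $\hat f=[n/m]_{\hat f}$ and $r_n=F$ for large $n$, and the theorem follows. Otherwise we apply Lemma \ref{rec} with $a_n=|A_n|$ and $g=\hat f$. For $n\in\Lambda$ the function $W_n$ is a constant of modulus one. Hence $\sigma_n/\delta_n\to\infty$.

Let $q_n$ be attached to $r_n$ by \eqref{pq}, and write $q_n-q_n^*=wv_n$ with $v_n\in\PP_{m-1}$. By \eqref{coef} and \eqref{upper},
\[
\sigma_n\|v_n\|\le|L_nv_n|=|L_{n+1}q_n|=O(\delta_n).
\]
Thus $v_n\to0$ and $q_n\to\prod_j(1-w/\tau_j)$, which is the assertion.
\end{proof}

\section{Proofs of inverse type results}

We shall use Pommerenke's representation of the Faber polynomials; see \cite{KP} and \cite[Ch.~I, \S6]{Gai}.

\begin{lemma}[Pommerenke]\label{pom}
In case \textup{(J)}, for $z\in\Gamma$ let $\omega_z$ be the real measure on $\T$ given by $\pi^{-1}d_t\arg(\Psi(e^{it})-z)$, where the jump of the argument at $\Phi(z)$ is the exterior angle of $\Gamma$ at $z$. The total variation of $\omega_z$ is bounded independently of $z$, and
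\[
\Phi_k(z)=\int w^k\,d\omega_z(w),\qquad k\ge1 .
\]
\end{lemma}

Let $\nu_n$ be complex measures on $\Gamma$ with uniformly bounded total variation. Assume that $\nu_n$ annihilates $\PP_N$, where $N=N(n)\to\infty$. Following \cite{BLS}, introduce the second type functions and their transplants
\[
s_n(z):=\int\frac{d\nu_n(\zeta)}{z-\zeta},\qquad h_n(w):=w^{N+1}s_n(\Psi(w))\Psi'(w).
\]
By \eqref{gen},
\[
h_n(w)=\sum_{j\ge1}c_{n,j}w^{-j},\qquad c_{n,j}=\int\Phi_{N+j}\,d\nu_n .
\]
The coefficients are uniformly bounded, so $(h_n)$ is a normal family in $U$, and $h_n(\infty)=0$. For $G$ holomorphic on $\overline{D_r}$, Cauchy's formula gives
\begin{equation}\label{cauchy}
\int G\,d\nu_n=\frac1{2\pi i}\int_{\Gamma_r}Gs_n\,dz=\frac1{2\pi i}\int_{|w|=r}\frac{G(\Psi(w))}{w^N}\,h_n(w)\,\frac{dw}{w}.
\end{equation}

\begin{lemma}\label{second}
In case \textup{(J)}, suppose that $h_n\to h$ in $U$. Then $h$ belongs to the Hardy space $H^1(U)$. For every continuous $\phi\ge0$ on $\Gamma$,
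\begin{equation}\label{norm}
\frac1{2\pi}\int_0^{2\pi}\phi(\Psi(e^{it}))\,|h(e^{it})|\,dt\le\limsup_{n\to\infty}\int\phi\,d|\nu_n| .
\end{equation}
\end{lemma}

\begin{proof}
Write $h=\sum_{j\ge1}c_jw^{-j}$. For continuous $\chi$ on $\T$ let
\[
G_n^\chi(z):=\int w^N\chi(w)\,d\omega_z(w).
\]
This function is continuous in $z$, since all moments of $\omega_z$ are, and $\|G_n^\chi\|_\Gamma\le C\|\chi\|_\T$. If $\chi=\sum b_jw^j$ is a trigonometric polynomial, then $G_n^\chi=\sum b_j\Phi_{N+j}$ for large $n$. Hence $\int G_n^\chi\,d\nu_n\to\sum_{j\ge1}b_jc_j$, and this sum is bounded by $C\|\chi\|_\T$. By the theorem of F.~and M.~Riesz, $h\in H^1(U)$. By density,
\begin{equation}\label{weak}
\frac1{2\pi}\int_0^{2\pi}\chi h\,dt=\lim_{n\to\infty}\int G_n^\chi\,d\nu_n\qquad\text{for all continuous }\chi .
\end{equation}

Fix $0<\eta<1/2$. Remove finitely many points from $\Gamma$ so that on each remaining open arc $J$ the tangent angle has variation less than $\eta$. In suitable coordinates $J$ is the graph of a function $y(x)$, and $y'$ has variation at most $2\eta$. Let $z\in J$ have abscissa $x_0$. The slope of the secant from $z$ is $\int_0^1y'(x_0+s(x-x_0))\,ds$, whose variation in $x$ is also at most $2\eta$. Moreover, the exterior angle at $z$ differs from $\pi$ by less than $\eta$. So on $\Phi(J)$ the measure $\omega_z$ differs from the unit mass at $\Phi(z)$ by at most $3\eta/\pi<\eta$ in variation.

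Let $\chi$ be continuous and vanish near the images of the removed points. Split it as $\chi=\sum_J\chi_J$, with $\chi_J$ compactly supported in $\Phi(J)$. For $z\in J$ we have just seen that
\[
|G_n^{\chi_J}(z)-\Phi(z)^N\chi(\Phi(z))|\le\eta\|\chi\|_\T .
\]
For $z$ in the compact set $\Gamma\setminus J$,
\[
G_n^{\chi_J}(z)=\frac1\pi\int_0^{2\pi}e^{iNt}\chi_J(e^{it})\operatorname{Im}\frac{\frac{d}{dt}\Psi(e^{it})}{\Psi(e^{it})-z}\,dt .
\]
Here we used that $\Psi$ is absolutely continuous on $\T$, because $\Gamma$ is rectifiable. The factors multiplying $e^{iNt}$ form a compact subset of $L^1$, so the integral tends to $0$ uniformly in $z$. Altogether,
\[
|G_n^\chi|\le|\chi\circ\Phi|+\eta\|\chi\|_\T+o(1)\quad\text{uniformly on }\Gamma .
\]
Insert this in \eqref{weak} and take the supremum over all such $\chi$ with $|\chi|\le\phi\circ\Psi$. We get \eqref{norm} up to a term $C\eta\|\phi\|_\Gamma$. Now let $\eta\to0$.
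\end{proof}

The next three lemmas share the following setting. Write $r_n:=r_{n,m}$, $e_n:=F-r_n$ and $\eps_n:=\eps_{n,m}$. Assume that $\eps_n>0$ for all $n$, and that the poles of $r_n$ tend to $\lambda_1,\dots,\lambda_m\in\C$. In case (S) these limits are assumed to lie off $E$. Attach $q_n,p_n$ to $r_n$ by \eqref{pq}. Then
\[
q_n\to q:=\prod_{j=1}^m\bigl(1-w/\Phi(\lambda_j)\bigr).
\]
Fix $1<\rho_1<\rho<\rho_0(F)$ such that $q$ has no zeros in $1<|w|\le\rho$. Polynomial approximation already gives $\rho^n\eps_n\to0$. Define $\delta_n$ and $\Lambda$ by \eqref{reg} with $a_n=\eps_n$, so that
\begin{equation}\label{drop}
\delta_n=\eps_n,\qquad \eps_{n+1}\le\delta_{n+1}<\eps_n/\rho,\qquad n\in\Lambda .
\end{equation}
Define $W_n$ by \eqref{Wn}. By \eqref{coef} and the maximum principle these functions are uniformly bounded in $U$, and
\begin{equation}\label{diff}
(r_{n+1}-r_n)\circ\Psi=\frac{\delta_nw^{n+m+1}W_n}{q_nq_{n+1}} .
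\end{equation}

\begin{lemma}\label{collar}
For large $n$, $|e_n(\Psi(w))|\le C\delta_n\rho_1^n$ on $|w|=\rho_1$.
\end{lemma}

\begin{proof}
We have $\delta_k\le\rho^{n-k}\delta_n$ for $k\ge n$. Summing \eqref{diff}, we see that $r_k\circ\Psi$ converges locally uniformly in $1<|w|<\rho$, and that the estimate holds with its limit in place of $f$. The holomorphic functions $q_kf-p_k$ are therefore bounded on $|w|=\rho_1$. They tend to $0$ on $\T$, and by the three circles theorem also in between. So the limit is $f$.
\end{proof}

Let $A:=\{1<|w|<\rho_1\}$. The three circles theorem also gives the following fact.
\begin{itemize}
\item[$(*)$] Let $Y_n$ be holomorphic in $A$, continuous on $\overline A$, uniformly bounded on $|w|=\rho_1$, and bounded by $c$ on $\T$. Then $(Y_n)$ is normal in $A$, and every limit $Y$ is bounded, with $|Y|\le c$ a.e.\ on $\T$.
\end{itemize}

\begin{lemma}\label{off}
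In case \textup{(J)}, no $\lambda_j$ lies on $E$.
\end{lemma}

\begin{proof}
Suppose that only $l<m$ of the limits lie off $E$; the others lie on $\Gamma$. Let $S_n$ be the monic polynomial of degree $l$ whose zeros are the poles of $r_{n+1}$ tending to the points off $E$. Then $S_n\to S$, where $S$ has no zeros on $E$.

Take $n\in\Lambda$ and $N:=n+1-m+l\le n$. The linear space $\PP_N/S_n$ is contained in $\RR_{n,m}$, so its distance from $F$ is at least $\eps_n$. By the maximum principle and the Hahn--Banach theorem, there is a measure $\mu_n$ on $\Gamma$ of total variation one which annihilates this space and satisfies $\int F\,d\mu_n\ge\eps_n$. Put $d\nu_n:=d\mu_n/S_n$.

Fix $1<r<\rho_1$. For large $n$ the function $S_nr_{n+1}s_n$ is holomorphic on and outside $\Gamma_r$, and is $O(z^{-2})$ at infinity. Its integral over $\Gamma_r$ vanishes. So \eqref{cauchy} with $G=S_nF$ gives
\[
1\le\frac1{2\pi i}\int_{|w|=r}S_n(\Psi)\,Y_nh_n\,\frac{dw}{w},\qquad Y_n:=\frac{e_{n+1}\circ\Psi}{\eps_nw^N}.
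\]
The function $Y_n$ has $m-l$ poles $\tau$ in $A$, and they approach $\T$. Remove them by multiplying by the factors $(w-\tau)/(\bar\tau w-1)$. These have modulus one on $\T$ and tend to unimodular constants in $U$. By \eqref{drop}, Lemma \ref{collar} and $(*)$, along a subsequence $Y_n\to Y$, where $Y$ is bounded in $A$ and $|Y|\le1/\rho$ a.e.\ on $\T$. We may assume that $h_n\to h$ as well. Pass to the limit and let $r\to1$. Lemma \ref{second} with $\phi=|S|$ yields
\[
1\le\frac1{2\pi\rho}\int_0^{2\pi}|S(\Psi)h|\,dt\le\frac1\rho ,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{nozero}
No limit function of $(W_n)_{n\in\Lambda}$ has a zero in $1<|w|<\infty$.
\end{lemma}

\begin{proof}
Write $r_n=P_n/Q_n$ in lowest terms, with $Q_n$ monic of degree $m$. Then $Q_n\to Q:=\prod_j(z-\lambda_j)$. This polynomial has no zeros on $E$, by Lemma \ref{off} in case (J) and by assumption in case (S). Put $N:=n+m$.

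Since $P_n$ and $Q_n$ are coprime, every $p\in\PP_N$ equals $Q_nu-P_nv$ for some $u\in\PP_n$ and $v\in\PP_{m-1}$. (In case (S), take all these polynomials real.) Thus
\[
\frac{P_n+tu}{Q_n+tv}=r_n+\frac{tp}{Q_n^2}+O(t^2),\qquad t\to0^+ .
\]
The optimality of $r_n$ and the convexity of the norm imply that $\|e_n-p/Q_n^2\|_E\ge\eps_n$. As before, there is a measure $\mu_n$ on $\Gamma$ of total variation one which annihilates $\PP_N/Q_n^2$ and satisfies $\int e_n\,d\mu_n=\eps_n$. Put $d\nu_n:=d\mu_n/Q_n^2$, and for $n\in\Lambda$ let
\[
X_n:=\frac{e_n\circ\Psi}{\eps_nw^N},\qquad Y_n:=\frac{e_{n+1}\circ\Psi}{\eps_nw^N}.
\]

Suppose that $W_n\to W$ along a subsequence of $\Lambda$. By \eqref{drop}, Lemma \ref{collar} and $(*)$, we may assume also that $h_n\to h$, $X_n\to X$ and $Y_n\to Y$. Here $X$ and $Y$ are bounded in $A$, with
\[
|X|\le1,\qquad |Y|\le1/\rho\qquad\text{a.e.\ on }\T .
\]
Set $H:=Q(\Psi)^2h$. By \eqref{diff}, $X-Y=wW/q^2$, so that
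\begin{equation}\label{Xi}
(X-Y)H=\Xi:=W\cdot\Bigl(\frac{Q(\Psi)}{q}\Bigr)^2\cdot wh .
\end{equation}
The first two factors of $\Xi$ are bounded and holomorphic in $U$. The third is holomorphic in $U$, because $h(\infty)=0$. Applying \eqref{cauchy} to $Q_n^2e_n$ and to $Q_n^2e_{n+1}$, we get for $1<r<\rho_1$
\begin{equation}\label{pair}
\frac1{2\pi i}\int_{|w|=r}XH\,\frac{dw}{w}=1,\qquad
\Bigl|\frac1{2\pi i}\int_{|w|=r}YH\,\frac{dw}{w}\Bigr|\le\frac1\rho .
\end{equation}

Consider case (J). By Lemma \ref{second} with $\phi=|Q|^2$, we have $h\in H^1(U)$, and the mean of $|H|$ over $\T$ is at most $1$. Letting $r\to1$ in \eqref{pair} gives
\[
1=\frac1{2\pi}\int_0^{2\pi}XH\,dt\le\frac1{2\pi}\int_0^{2\pi}|H|\,dt\le1 .
\]
Therefore $XH=|H|$ a.e.\ on $\T$. (This is the usual equality case of $H^1$--$H^\infty$ duality \cite[Ch.~8]{Dur}, and a limiting form of the near-circularity of error curves studied by L.N.~Trefethen \cite{Tre}.) It follows that
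\[
\operatorname{Re}\Xi\ge(1-1/\rho)|H|\qquad\text{a.e.\ on }\T .
\]
Now $\Xi\in H^1(U)$ is the Poisson integral of its boundary values, and $H\not\equiv0$. Hence $\operatorname{Re}\Xi>0$ in $U$. By \eqref{Xi}, $W$ has no zeros.

Consider case (S). By \eqref{Xi} and \eqref{pair}, $W\not\equiv0$. Since $\deg Q_n=m$, Chebyshev's alternation theorem says that $e_n$ takes the values $\pm\eps_n$ alternately at $n+m+2$ points of $E$. For $n\in\Lambda$ we have $\eps_{n+1}<\eps_n$, so $r_{n+1}-r_n=e_n-e_{n+1}$ changes sign at least $n+m+1$ times on $E$. Its numerator $P_{n+1}Q_n-P_nQ_{n+1}$ has degree at most $n+m+1$, and thus has no zeros off $E$. The function $W_n$ differs from this numerator, composed with $\Psi$, by a factor with neither zeros nor poles in $1<|w|<\infty$. Hurwitz's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
The implication $(a)\Rightarrow(b)$ is Theorem \ref{direct}. Assume $(b)$. If $\eps_{n,m}=0$ for some $n$, then $F$ is rational with the finite poles $\lambda_j$. In that case $q\hat f$ is a polynomial, so $[n/m]_{\hat f}=\hat f$ for large $n$, and $(a)$ holds.

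Otherwise we are in the setting above. By \eqref{coef} and Lemma \ref{nozero}, Lemma \ref{rec} applies with $g=f$. Hence, for all large $n$, the restriction of $L_n$ to $\PP_{m-1}$ is invertible, and its inverse has norm $o(1/\delta_n)$. Define $v_n\in\PP_{m-1}$ by
\[
L_nv_n=-L_{n+1}q_n .
\]
The right side is $O(\delta_n)$ by \eqref{coef}, so $v_n\to0$. The polynomial $q_n^*:=q_n+wv_n$ satisfies $L_{n+1}q_n^*=0$. It is thus a denominator of $[n/m]_{\hat f}$, and $q_n^*\to q$.

Finally, $q_n^*$ has no zero in common with the corresponding numerator. Such a zero would be different from $0$, as $q_n^*(0)=1$. Cancelling it would give $0\ne v\in\PP_{m-1}$ and $p\in\PP_{n-1}$ with $v\hat f-p=O(w^{n+m+1})$, whence $L_nv=0$. This is impossible. So the poles of $[n/m]_{\hat f}$ are the zeros of $q_n^*$, which proves $(a)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{first} and \ref{main}]
Under the assumptions of Theorem \ref{main}, no $\lambda_j$ lies on $E$. In case (J) this is Lemma \ref{off}, unless $r_{n,m}=F$ for large $n$, when it is obvious. By Theorem \ref{equiv}, the poles of $[n/m]_{\hat f}$ tend to the points $\Phi(\lambda_j)$. Apply Suetin's theorem to $\hat f$ and transfer its conclusions to $F$ by $\Psi$. This gives $(i)$--$(iii)$.

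The approximant $[n/1]_{\hat f}$ has a finite pole exactly when $f_nf_{n+1}\ne0$, and that pole is $f_n/f_{n+1}$. So Theorem \ref{first} is the case $m=1$ of Theorems \ref{equiv} and \ref{main}.
\end{proof}

\end{document}
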